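\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Orders of harmonic maps via the maximum principle]{Orders of Harmonic Maps into Euclidean Buildings via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Breiner and Dees showed that every order of a harmonic map from a surface to a Euclidean building of type $W$ is a fraction whose denominator divides $|W|$. We give a short proof that does not use the Gromov--Schoen regularity theorem or its extension to non-locally finite buildings. The maximum principle on a thin sector determines the radial germs of a homogeneous map of order $\alpha$, and one turn around the origin then shows that $e^{2\pi i\alpha}$ is an eigenvalue of an element of $W$.
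\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof that the orders of harmonic maps from Riemann surfaces to a Euclidean building form a discrete set. The order measures the rate at which a map leaves its value at a point. It is an integer for a Euclidean target, but it can be fractional when the target branches.

Gromov and Schoen \cite{gromov-schoen} showed that, for locally finite buildings, no order lies just above $1$. This gap is an ingredient of their regularity theorem, which says that a harmonic map locally takes values in a single apartment away from a closed set of codimension $2$. Both results were extended to $\R$-trees by Sun \cite{sun}, and to all Euclidean buildings by Breiner, Dees and Mese \cite{bdm}. For two-dimensional domains, the possible orders were found by Kuwert \cite{kuwert} for maps into flat cones, and by De Lellis and Spadaro \cite{dLS} for $Q$-valued maps. Breiner and Dees \cite{bd} then proved the following theorem, settling a conjecture of Mese.

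\begin{theorem}[Breiner--Dees]\label{thm:main}
Let $u:S\to X$ be a harmonic map from a domain in a Riemann surface to a Euclidean building of type $W$, not necessarily locally finite. Let $x_0\in S$, and assume that $u$ is not constant near $x_0$, so that its order there is defined. Then
\[
\Ord^u(x_0)=\frac mk\qquad\text{for some $m,k\in\N$ with $k$ dividing $|W|$.}
\]
Thus all orders belong to the discrete set $\frac1{|W|}\N$. If $X$ has rank $1$, then $\Ord^u(x_0)=\frac m2$ for an integer $m\geq2$.
\end{theorem}

The proof in \cite{bd} starts from a tangent map and applies the regularity theorem twice: to replace the target by a cone, and to write the map locally in one apartment. It then separates two cases, according to whether the image of the unit circle stays at constant distance from the cone point. The constant distance case is resolved by a spherical billiards problem.

We also start from a tangent map, but we need none of the later steps. The two edges of a thin sector are sent to geodesics, and these begin in a common apartment. In that apartment there is an explicit harmonic map $\re(z^\alpha a)$, with $a\in\C^N$, having the same values on the edges. The maximum principle forces the two maps to agree initially along every ray in between. Passing to an overlapping sector changes $a$ by an element of $W$, while a full turn multiplies $a$ by $e^{2\pi i\alpha}$. The theorem follows.

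Several of these ideas have precedents. Comparing a harmonic map with a map into a flat, using subharmonicity of their distance, goes back to \cite[Section 5]{gromov-schoen}. Our barrier is the classical Phragm\'en--Lindel\"of barrier for a sector. Continuing a local expression around the origin is the method of \cite[Proposition 5.1]{dLS}, and the element of $W$ that we obtain plays the role of the one that closes up the billiard path in \cite[Section 4]{bd}. The new step is Lemma \ref{lem:sector}, which takes the place of the regularity theorem.

The note is organized as follows.
\begin{enumerate}
\item Section \ref{sec:prelim} states the background results we use and reduces Theorem \ref{thm:main} to a statement about homogeneous maps, Theorem \ref{thm:hom}.
\item Section \ref{sec:sector} describes a homogeneous map on a thin sector.
\item Section \ref{sec:turn} follows this description around the origin and finishes the proof.
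\item Section \ref{sec:rem} comments on the denominators and on higher-dimensional domains.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Euclidean buildings}

As in \cite{bd}, buildings are understood in the sense of Kleiner and Leeb \cite[Section 4.1.2]{kleiner-leeb}; see \cite{parreau} for the comparison with the axioms of Tits. Let $W\subset O(N)$ be a finite reflection group. A {\bf Euclidean building} of type $W$ and rank $N$ is a complete CAT(0) space $(X,d)$ with an atlas of isometric embeddings $\iota:\R^N\to X$, called {\bf charts}, subject to the building axioms. The images of charts are {\bf apartments}. We may take the affine Weyl group to contain all translations \cite[Section 2.2]{bdm}, so that a chart precomposed with a translation is again a chart. A chart is {\bf centered at $p$} if $\iota(0)=p$. All geodesics below have constant speed, which may be zero.

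We use two standard properties of buildings.
\begin{enumerate}
\item[(B1)] If $\iota,\iota'$ are charts centered at $p$, there is a single $w\in W$ such that $\iota(v)=\iota'(v')$ implies $v'=wv$.
\item[(B2)] If $c_1,c_2:[0,1]\to X$ are geodesics starting at $p$, there are a chart $\iota$ centered at $p$, vectors $v_1,v_2\in\R^N$ and $t_0\in(0,1]$ such that $c_j(t)=\iota(tv_j)$ for $0\leq t\leq t_0$ and $j=1,2$.
\end{enumerate}
Property (B1) is the compatibility axiom \cite[EB4]{kleiner-leeb}: the transition map is the restriction of an affine isometry with linear part in $W$, and here it fixes $0$. For (B2), each $c_j$ lies in an apartment, hence in a Weyl chamber based at $p$. Any two germs of Weyl chambers based at the same point lie in a common apartment; this is property (GG) of \cite{parreau}, see also \cite{bss}.

\subsection{Harmonic maps}

A map from a planar domain $\Omega$ to $X$ is {\bf harmonic} if it locally minimizes the energy of Korevaar and Schoen \cite{korevaar-schoen1}. We need two facts, both of which come from the CAT(0) condition alone.
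\begin{enumerate}
\item[(H1)] Harmonic maps are locally Lipschitz. If $u,h:\Omega\to X$ are harmonic, then $d^2(u,h)$ is subharmonic.
\item[(H2)] If $f:\Omega\to\R^N$ is harmonic and $\iota$ is a chart, then $\iota\circ f$ is harmonic.
\end{enumerate}
For (H1) see \cite[Theorem 2.4.6 and Lemma 2.4.2]{korevaar-schoen1}. Fact (H2) holds because an apartment is closed and convex. The nearest point projection onto it is therefore $1$-Lipschitz, and projecting a competitor does not increase its energy.

\subsection{Order function}

Let $u:S\to X$ be harmonic and not constant near $x_0$. In a holomorphic coordinate centered at $x_0$, the {\bf order} of $u$ at $x_0$ is
\[
\Ord^u(x_0):=\lim_{r\to0}\frac{r\int_{B_r(0)}|\nabla u|^2}{\int_{\partial B_r(0)}d^2(u,u(0))}.
\]
The limit exists and is at least $1$; see \cite[Section 2]{gromov-schoen} and \cite[Section 2]{bdm}.

\subsection{Homogeneity and tangent maps}

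\begin{definition}
A map $u:B_2(0)\subset\C\to X$ is {\bf homogeneous of order $\alpha$} if, for each $z\in B_2(0)$, the curve $t\mapsto u(t^{1/\alpha}z)$, $0\leq t\leq1$, is a geodesic.
\end{definition}

This is the intrinsic homogeneity of \cite{gromov-schoen}. It does not require $X$ to be a cone.

\begin{theorem}[{\cite[Section 3]{gromov-schoen}, \cite[Section 2]{bdm}}]\label{thm:tangent}
Let $u:S\to X$ be a harmonic map into a Euclidean building of type $W$, not constant near $x_0$. Then there are a Euclidean building $X_*$ of type $W$ and a nonconstant harmonic map $u_*:B_2(0)\to X_*$ which is homogeneous of order $\Ord^u(x_0)$.
\end{theorem}

This is the usual blow-up construction, and it is also the starting point of \cite{bd}. The {\bf tangent map} $u_*$ is an ultralimit of rescalings of $u$, and a dilation of the domain lets us take it to be defined on $B_2(0)$. The construction uses the monotonicity of the order, the Lipschitz estimate, the compactness theory of \cite[Section 3]{korevaar-schoen2}, and the stability of buildings under ultralimits \cite[Section 5]{kleiner-leeb}. It uses neither the order gap nor any bound on the singular set.

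We will deduce Theorem \ref{thm:main} from Theorem \ref{thm:tangent} and the following statement, in which $W$ acts complex linearly on $\C^N$.

\begin{theorem}\label{thm:hom}
Let $X$ be a Euclidean building of type $W$, and let $u:B_2(0)\to X$ be a nonconstant harmonic map which is homogeneous of order $\alpha\geq1$. Then there are $w\in W$ and $a\in\C^N\setminus\{0\}$ with
\[
wa=e^{2\pi i\alpha}a.
\]
\end{theorem}

\section{Thin sectors}\label{sec:sector}

In this section and the next, $u$ is as in Theorem \ref{thm:hom}, $p:=u(0)$, and
\[
c_\theta(t):=u(t^{1/\alpha}e^{i\theta}),\qquad \theta\in\R,\quad 0\leq t\leq1.
\]
Each $c_\theta$ is a geodesic starting at $p$, and $c_{\theta+2\pi}=c_\theta$.

\begin{definition}
A {\bf model} for $u$ on an open interval $J\subset\R$ is a pair $(\iota,a)$, with $\iota$ a chart centered at $p$ and $a\in\C^N$, such that for each $\theta\in J$,
\begin{equation}\label{eq:model}
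c_\theta(t)=\iota\big(t\re(e^{i\alpha\theta}a)\big)\qquad\text{for all sufficiently small $t\geq0$.}
\end{equation}
How small $t$ must be is allowed to depend on $\theta$.
\end{definition}

\begin{lemma}\label{lem:sector}
Every $\theta_0\in\R$ lies in an open interval on which $u$ has a model.
\end{lemma}

\begin{proof}
Put $\theta_\pm:=\theta_0\pm\frac1{3\alpha}$. By (B2) there are a chart $\iota$ centered at $p$, vectors $v_\pm$ and $t_0\in(0,1]$ with $c_{\theta_\pm}(t)=\iota(tv_\pm)$ for $0\leq t\leq t_0$. Since $\alpha(\theta_+-\theta_-)=\frac23$ is not a multiple of $\pi$, the two equations $\re(e^{i\alpha\theta_\pm}a)=v_\pm$ have a solution $a\in\C^N$. We show that $(\iota,a)$ is a model on $(\theta_-,\theta_+)$.

On the closed sector $Q:=\{re^{i\theta}:0\leq r\leq t_0^{1/\alpha},\ \theta_-\leq\theta\leq\theta_+\}$, define
\[
h(re^{i\theta}):=\iota\big(r^\alpha\re(e^{i\alpha\theta}a)\big),\qquad
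b(re^{i\theta}):=r^{3\alpha}\cos\big(3\alpha(\theta-\theta_0)\big).
\]
Both are continuous on $Q$ and harmonic in its interior, $h$ by (H2). By the choice of $a$, we have $h=u$ on the two straight edges of $Q$. So, by (H1), the function $d^2(u,h)$ is continuous on $Q$, subharmonic in the interior, and zero on these edges. Also $b\geq r^{3\alpha}\cos1$ on $Q$, so $b$ is nonnegative on the edges and has a positive lower bound on the circular arc. Hence $d^2(u,h)\leq Cb$ on $\partial Q$ for some constant $C>0$, and the maximum principle gives this inequality on all of $Q$. Writing $t=r^\alpha$, we obtain
\begin{equation}\label{eq:decay}
d^2\Big(c_\theta(t),\,\iota\big(t\re(e^{i\alpha\theta}a)\big)\Big)\leq Ct^3,\qquad 0\leq t\leq t_0,\quad\theta_-\leq\theta\leq\theta_+.
\end{equation}

Now fix $\theta$. The two curves in \eqref{eq:decay} are geodesics starting at $p$. By (B2), there is a constant $\kappa\geq0$ such that their distance equals $\kappa t$ for all small $t$. Then $\kappa^2t^2\leq Ct^3$ for all small $t$, so $\kappa=0$. This is \eqref{eq:model}.
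\end{proof}

\section{One turn around the origin}\label{sec:turn}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $(\iota,a)$ and $(\iota',a')$ be models on overlapping open intervals $J$ and $J'$, and let $w\in W$ be given by (B1). Comparing the two expressions \eqref{eq:model} at a small $t>0$ gives
\[
\re\big(e^{i\alpha\theta}(a'-wa)\big)=0\qquad\text{for all $\theta\in J\cap J'$.}
\]
As $J\cap J'$ is an open interval, $a'=wa$. Together with Lemma \ref{lem:sector}, this shows that the orbit $Wa$ of a model near $\theta$ is a well-defined, locally constant function of $\theta\in\R$. It is therefore the same for all models.

This orbit is not $\{0\}$. Otherwise each geodesic $c_\theta$ would have speed zero, and $u$ would be constant by homogeneity.

Finally, let $(\iota,a)$ be a model on $J$. Since $c_\theta=c_{\theta+2\pi}$, the pair $(\iota,e^{2\pi i\alpha}a)$ is a model on $J-2\pi$. Hence $e^{2\pi i\alpha}a\in Wa$.
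\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha:=\Ord^u(x_0)\geq1$. Applying Theorem \ref{thm:hom} to the tangent map of Theorem \ref{thm:tangent}, we find that $e^{2\pi i\alpha}$ is an eigenvalue of some $w\in W$. The order $k$ of $w$ divides $|W|$, and $e^{2\pi ik\alpha}=1$, so $m:=k\alpha$ is a positive integer. If $X$ has rank $1$, then $w=\pm1$. Thus $2\alpha$ is an integer, and it is at least $2$.
\end{proof}

\section{Remarks}\label{sec:rem}

The eigenvalue form of Theorem \ref{thm:hom} gives small denominators, by an observation of Springer \cite[Section 3]{springer}. Let $P_1,\dots,P_N$ be homogeneous generators of the algebra of $W$-invariant polynomials on $\C^N$. Their degrees $d_1,\dots,d_N$ are the degrees of $W$. Invariant polynomials separate the orbits of a finite group, so $P_j(a)\neq0$ for some $j$. From
\[
P_j(a)=P_j(wa)=e^{2\pi id_j\alpha}P_j(a)
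\]
we get $\alpha\in\frac1{d_j}\Z$. For example, the denominator can be taken to be at most $n$ in type $A_{n-1}$, and at most $30$ in type $E_8$. In particular, for surface domains we obtain an explicit order gap, independently of the earlier proofs: either $\alpha=1$ or $\alpha\geq1+1/\max_jd_j$.

The proof of Lemma \ref{lem:sector} is specific to surfaces. A planar sector has exactly two edges, and two geodesic germs always share an apartment. In higher dimensions the boundary of a thin cone consists of infinitely many rays, whose images need not begin in a common apartment. Our argument says nothing about the possible orders in that case.

\begin{thebibliography}{99}

\bibitem{bss} C.~D. Bennett and P.~N. Schwer, with an appendix by K. Struyve, \emph{On axiomatic definitions of non-discrete affine buildings}, Adv. Geom. \textbf{14} (2014), 381--412; arXiv:1003.3050.

\bibitem{bd} C. Breiner and B.~K. Dees, \emph{On the possible orders of harmonic maps into Euclidean buildings}, arXiv:2604.16608.

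\bibitem{bdm} C. Breiner, B.~K. Dees and C. Mese, \emph{Harmonic maps into Euclidean buildings and non-Archimedean superrigidity}, arXiv:2408.02783.

\bibitem{dLS} C. De Lellis and E.~N. Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. \textbf{211} (2011), no.~991.

\bibitem{gromov-schoen} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES \textbf{76} (1992), 165--246.

\bibitem{kleiner-leeb} B. Kleiner and B. Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997), 115--197.

\bibitem{korevaar-schoen1} N.~J. Korevaar and R.~M. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. \textbf{1} (1993), 561--659.

\bibitem{korevaar-schoen2} N.~J. Korevaar and R.~M. Schoen, \emph{Global existence theorems for harmonic maps to non-locally compact spaces}, Comm. Anal. Geom. \textbf{5} (1997), 333--387.

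\bibitem{kuwert} E. Kuwert, \emph{Harmonic maps between flat surfaces with conical singularities}, Math. Z. \textbf{221} (1996), 421--436.

\bibitem{parreau} A. Parreau, \emph{Immeubles affines: construction par les normes et \'etude des isom\'etries}, in: Crystallographic groups and their generalizations (Kortrijk, 1999), Contemp. Math. \textbf{262}, Amer. Math. Soc., 2000, 263--302.

\bibitem{springer} T.~A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{sun} X. Sun, \emph{Regularity of harmonic maps to trees}, Amer. J. Math. \textbf{125} (2003), 737--771.

\end{thebibliography}

\end{document}
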